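\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{ad-hoc-item}[theorem]{ }

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\muw}{\mu_{\uw}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}

\title[Star-generators and CCR-GUE, via tensor products]
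{A short proof of the CLT for star-generators of $S_{\infty}$
and of its traceless CCR-GUE limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Campbell, K\"ostler and Nica proved a central limit theorem for the
star-generators of $S_{\infty}$, with respect to the character with Thoma
weights $(w_1,\ldots,w_d,0,0,\ldots)$, and identified the limit as the law of
a traceless CCR-GUE matrix. We give a short self-contained proof of both
statements. When the star-generators are represented by tensor flips, their
centred and rescaled sum is a $d\times d$ matrix already before the limit is
taken. Its entries are rescaled sums of independent variables, and they converge
in moments to the entries of the CCR-GUE matrix.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Every character of the infinite symmetric group $S_{\infty}$ turns the
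star-generators $\gamma_n=(1,n+1)$ into non-commutative random variables, and
one can ask how the sums $\gamma_1+\cdots+\gamma_n$ fluctuate. For the
character of the regular representation, Biane \cite{Bi1995} obtained the
semicircle law. K\"ostler and Nica \cite{KoNi2021} treated the character with
$d$ Thoma weights equal to $1/d$, where the answer is the law of a traceless
$d\times d$ GUE matrix. Campbell, K\"ostler and Nica \cite{CKN2022} then allowed
arbitrary positive weights $w_1,\ldots,w_d$ of sum $1$. They found that the
$\gamma_n$'s must be centred by an operator $A_0$, and that the limit is the law
of a ``traceless CCR-GUE'' matrix, whose entries satisfy canonical commutation
relations (see also the thesis \cite{Ca2023}).

The proof in \cite{CKN2022}, which is the only one we know of, starts from the
exchangeable CLT of Bo\.zejko and Speicher \cite{BoSp1996}. It expands the
limit moments into character values by inclusion--exclusion, compares the
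orbits of two permutations attached to a partition, and rewrites the outcome as
a sum over bicoloured pairings. This sum is finally matched with the moments
of the matrix.

The present paper proves the same theorem without these steps. Let $S_{\infty}$
permute tensor factors $\bC^d$, each carrying the density matrix
$W=\mathrm{diag}(w_1,\ldots,w_d)$. Then $\gamma_n$ is the flip of the factors
$1$ and $n+1$, the operator $A_0$ is $W$ placed in the first factor, and we
have the identity
\begin{equation}\label{eqn:1a}
\mathrm{flip}-W\otimes 1
=\sum_{i,j=1}^d e_{i,j}\otimes\bigl(e_{j,i}-\delta_{i,j}w_i\,1\bigr).
\end{equation}
This accounts for both features of the theorem.

\vspace{6pt}

\noindent
(a) The first factor is shared by all the $\gamma_n$'s, and it supplies the
$d\times d$ matrix structure. Subtracting $A_0$ is just the ordinary scalar
centring of each matrix entry.

\vspace{6pt}

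\noindent
(b) The other factors are independent, so the usual moment proof of the CLT
applies to the entries. The commutator
$[e_{j,i},e_{i,j}]=e_{j,j}-e_{i,i}$ has expectation $w_j-w_i$, which is the
constant in the commutation relations of the limit.

\vspace{6pt}

The ingredients are known. The tensor realization of Thoma characters goes back
to Vershik and Kerov \cite{VeKe1981} and Wassermann \cite{Wa1981}. It is worked
out in \cite[Section 8]{GoKo2010}, a paper which also studies $A_0$, and we claim
no novelty for it or for the form that $A_0$ takes in it. The CLT for tensor
independent variables is due to Giri and von Waldenfels \cite{GiWa1978}. For
equal weights, the passage from sums of matrix units to a traceless GUE matrix
appears in Kuperberg \cite[Section 1]{Ku2002} and is closely related to Biane's
comparison of permutation and matrix models in \cite{Bi1995}. For unequal
weights, the limit family of entries is familiar in quantum statistics
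\cite{KaGu2009}. The exchange of adjacent factors used in Section 5 is applied to
a single CCR element in \cite[Proposition 8.3]{CKN2022}; we apply it to all the
entries at once. Our contribution is to combine these ingredients, by way of
(\ref{eqn:1a}), into a direct proof. All of them are proved below in the form
needed, and beyond standard measure theory we quote only the usual criterion
for a measure to be determined by its moments.

\vspace{10pt}

\noindent
{\bf Organisation of the paper.}

\vspace{4pt}

\noindent
-- Section 2 gives the definitions and states the theorem.

\vspace{4pt}

\noindent
-- Section 3 sets up the tensor model and identifies $A_0$.

\vspace{4pt}

\noindent
-- Section 4 shows that the joint moments of the matrix entries converge to Wick
sums.

\vspace{4pt}

\noindent
-- Section 5 finds the same Wick sums for the CCR-GUE matrix and concludes the
proof.

\section{Presentation of results}

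\subsection{The character and its GNS representation.}

\begin{notation}\label{def:21}
Fix $d\geq 2$ and $\uw=(w_1,\ldots,w_d)$, where $w_1\geq\cdots\geq w_d>0$ and
$\sum_i w_i=1$. On the group $S_{\infty}$ of finitely supported permutations of
$\bN=\{1,2,\ldots\}$ consider the character
\[
\chi(\sigma):=\prod_{V\ \mathrm{orbit\ of}\ \sigma}
\bigl(w_1^{|V|}+\cdots+w_d^{|V|}\bigr),
\]
to which fixed points contribute factors $1$. Its GNS representation $U$ acts
on a Hilbert space $\cH$ which is densely spanned by vectors $\widehat{\sigma}$,
$\sigma\in S_{\infty}$, with
\begin{equation}\label{eqn:21a}
\langle\widehat{\sigma},\widehat{\tau}\rangle=\chi(\tau^{-1}\sigma),
\qquad U(\sigma)\widehat{\tau}=\widehat{\sigma\tau}.
\end{equation}
These conditions determine it up to unitary equivalence. We write
$\tr(T):=\langle T\,\widehat{\mathrm{id}},\widehat{\mathrm{id}}\rangle$. The
{\em law} of a selfadjoint $T\in B(\cH)$ is the compactly supported probability
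measure with moments $\tr(T^k)$.
\end{notation}

\subsection{Traceless CCR-GUE matrices.}

\begin{notation}\label{def:22}
Let $\cP(k)$ be the set of partitions of $\{1,\ldots,k\}$, and let $\cP_2(k)$
consist of the pairings, that is, the partitions with all blocks of size $2$.

A {\em $*$-probability space} $(\cA,\varphi)$ is a unital complex $*$-algebra
with a positive unital linear functional. Unital $*$-subalgebras of $\cA$ are
{\em commuting independent} if any two of them commute with each other, and
$\varphi(y_1\cdots y_r)=\varphi(y_1)\cdots\varphi(y_r)$ whenever
$y_1,\ldots,y_r$ are taken from different members of the family.
\end{notation}

\begin{definition}\label{def:23}
{\em (\cite[Definitions 2.6 and 2.8]{CKN2022}.)}
Let $\cA_o$ and $\cA_{i,j}$, $1\leq i<j\leq d$, be commuting independent
subalgebras of $(\cA,\varphi)$, with $\cA_o$ commutative. A selfadjoint matrix
$M=[a_{i,j}]\in M_d(\cA)$ is a {\em traceless CCR-GUE matrix with parameters
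$w_1,\ldots,w_d$} if the following hold.

\vspace{4pt}

\noindent
(i) For $i<j$, the entries $a_{i,j}$ and $a_{j,i}=a_{i,j}^*$ lie in $\cA_{i,j}$
and satisfy
\[
a_{i,j}a_{j,i}-a_{j,i}a_{i,j}=(w_j-w_i)1,\qquad
\varphi\bigl(a_{i,j}^p\,a_{j,i}^q\bigr)=\delta_{p,q}\,p!\,w_j^p
\quad(p,q\geq 0).
\]

\noindent
(ii) The diagonal entries lie in $\cA_o$ and are centred Gaussian with
covariances $\delta_{i,j}w_i-w_iw_j$, in the sense that
\[
\varphi(a_{i_1,i_1}\cdots a_{i_k,i_k})
=\sum_{\pi\in\cP_2(k)}\ \prod_{\{p,q\}\in\pi}
\bigl(\delta_{i_p,i_q}w_{i_p}-w_{i_p}w_{i_q}\bigr).
\]

\noindent
On $M_d(\cA)$ we use the functional
$\varphi_{\uw}([y_{i,j}]):=\sum_i w_i\,\varphi(y_{i,i})$.
\end{definition}

\subsection{The limit theorem.}

The next statement consists of the law of large numbers and of Theorems 2.5
and 2.9 of \cite{CKN2022}.

\begin{theorem}\label{thm:24}
$1^o$ The averages $\frac1n\sum_{m=1}^n U(\gamma_m)$ converge in the strong
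operator topology to a selfadjoint $A_0\in B(\cH)$.

\vspace{3pt}

\noindent
$2^o$ The laws $\mu_n$ of the operators
\[
s_n:=\frac{1}{\sqrt n}\sum_{m=1}^n\bigl(U(\gamma_m)-A_0\bigr)
\]
converge, weakly and in moments, to a probability measure $\muw$ which is
determined by its moments.

\vspace{3pt}

\noindent
$3^o$ Every traceless CCR-GUE matrix $M$ with parameters $w_1,\ldots,w_d$ has
law $\muw$ in $(M_d(\cA),\varphi_{\uw})$. That is,
$\varphi_{\uw}(M^k)=\int_{\bR}t^k\,d\muw(t)$ for all $k\in\bN$.
\end{theorem}

\section{The tensor model and the law of large numbers}

\begin{notation}\label{def:31}
Let $e_{i,j}$ be the matrix units of $M_d(\bC)$. Put
\[
W:=\mathrm{diag}(w_1,\ldots,w_d),\qquad \omega(x):=\Tr(Wx),\qquad
x_{i,j}:=e_{j,i}-\delta_{i,j}w_i\,1,
\]
so that $\omega(x_{i,j})=0$. Let $\cB$ be the union of the algebras
$\cB_N:=M_d(\bC)^{\otimes N}$ under the embeddings $b\mapsto b\otimes 1$, and
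let $x^{(m)}\in\cB$ denote the matrix $x$ placed in the $m$-th factor.

The product state $\psi$, equal to $\omega^{\otimes N}$ on $\cB_N$, is faithful.
Let $\cK$ be the completion of $\cB$ for the inner product
$\langle b,b'\rangle:=\psi(b'^*b)$, whose norm we denote by $\|\cdot\|_2$. Since
$\|yb\|_2\leq\|y\|\,\|b\|_2$, each $y\in\cB$ acts boundedly on $\cK$ by left
multiplication.

Finally, for $\sigma\in S_N$ let $P(\sigma)\in\cB_N$ be the unitary on
$(\bC^d)^{\otimes N}$ which moves the $m$-th factor to position $\sigma(m)$.
This defines a homomorphism $P$ from $S_{\infty}$ to the unitaries of $\cB$.
\end{notation}

\begin{lemma}\label{lemma:32}
$\psi(P(\sigma))=\chi(\sigma)$ for every $\sigma\in S_{\infty}$.
\end{lemma}

\begin{proof}
Let $\sigma\in S_N$ and compute $\Tr(W^{\otimes N}P(\sigma))$ in the standard
basis. The vector indexed by $(i_1,\ldots,i_N)$ contributes
$w_{i_1}\cdots w_{i_N}$ if $m\mapsto i_m$ is constant on the orbits of $\sigma$,
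and $0$ otherwise. Summing over one index per orbit gives $\chi(\sigma)$.
\end{proof}

By the lemma, the vectors $\widehat{\sigma}:=P(\sigma)\in\cK$ satisfy
(\ref{eqn:21a}). So from now on {\em $\cH$ is their closed span in $\cK$, and
$U(\sigma)$ is the restriction of $P(\sigma)$ to $\cH$.} The flip of
$\bC^d\otimes\bC^d$ is $\sum_{i,j}e_{i,j}\otimes e_{j,i}$, which gives
(\ref{eqn:1a}) and hence
\begin{equation}\label{eqn:3a}
Y_m:=P(\gamma_m)-W^{(1)}=\sum_{i,j=1}^d e_{i,j}^{(1)}\,x_{i,j}^{(m+1)}.
\end{equation}

\begin{proposition}\label{prop:33}
{\em (Law of large numbers.)}
The space $\cH$ is invariant under $W^{(1)}$, and Theorem \ref{thm:24}.1 holds
with $A_0$ equal to the restriction of $W^{(1)}$ to $\cH$.
\end{proposition}

\begin{proof}
The $Y_m$'s are selfadjoint, of norm at most $2$. Let $b\in\cB_N$ and
$N\leq\ell<m$. Both $b$ and $Y_{\ell}$ lie in $\cB_m$, so (\ref{eqn:3a}) gives
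\[
\langle Y_mb,Y_{\ell}b\rangle
=\sum_{i,j}\psi\bigl(b^*Y_{\ell}\,e_{i,j}^{(1)}b\bigr)\,\omega(x_{i,j})=0.
\]
Hence $\|\frac1n\sum_{m=1}^nY_mb\|_2\leq\frac2n(N+\sqrt n)\|b\|_2\to 0$. By
density of $\cB$ and uniform boundedness,
$\frac1n\sum_{m=1}^nP(\gamma_m)\to W^{(1)}$ strongly on $\cK$. The closed
subspace $\cH$ is invariant under these averages, and therefore under their
limit.
\end{proof}

It follows that $s_n$ is the restriction to $\cH$ of
\begin{equation}\label{eqn:3b}
\frac{1}{\sqrt n}\sum_{m=1}^nY_m=\sum_{i,j=1}^d e_{i,j}^{(1)}X_{i,j}^{[n]},
\qquad\mbox{where }\
X_{i,j}^{[n]}:=\frac{1}{\sqrt n}\sum_{m=2}^{n+1}x_{i,j}^{(m)}.
\end{equation}
The elements $X_{i,j}^{[n]}$ do not involve the first tensor factor. We raise
(\ref{eqn:3b}) to the power $k$, multiply the matrix units, and apply $\psi$.
Since $\widehat{\mathrm{id}}=1$ and $\omega(e_{i,j})=\delta_{i,j}w_i$, we get
\begin{equation}\label{eqn:3c}
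\tr(s_n^k)=\sum_{i_1,\ldots,i_k=1}^d w_{i_1}\,
\psi\bigl(X_{i_1,i_2}^{[n]}X_{i_2,i_3}^{[n]}\cdots X_{i_k,i_1}^{[n]}\bigr).
\end{equation}

\section{The CLT for the matrix entries}

\begin{notation-and-remark}\label{def:41}
We call the pairs $\alpha=(i,j)\in\{1,\ldots,d\}^2$ {\em letters}, and write
$x_{\alpha}$, $X_{\alpha}^{[n]}$, $a_{\alpha}$ accordingly. For $\alpha=(i,j)$
and $\beta=(i',j')$, the relation $e_{j,i}e_{j',i'}=\delta_{i,j'}e_{j,i'}$ gives
the covariance
\begin{equation}\label{eqn:41a}
c(\alpha,\beta):=\omega(x_{\alpha}x_{\beta})
=\delta_{i,j'}\delta_{j,i'}\,w_j-\delta_{i,j}\delta_{i',j'}\,w_iw_{i'}.
\end{equation}
The {\em Wick sum} of a word $\alpha_1\cdots\alpha_k$ is
\[
G(\alpha_1\cdots\alpha_k):=\sum_{\pi\in\cP_2(k)}\
\prod_{\{p,q\}\in\pi,\ p<q}c(\alpha_p,\alpha_q).
\]
It is $0$ for odd $k$, and we set it equal to $1$ for the empty word.
\end{notation-and-remark}

\begin{proposition}\label{prop:42}
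{\em (Giri and von Waldenfels.)}
For all letters $\alpha_1,\ldots,\alpha_k$,
\[
\lim_{n\to\infty}\psi\bigl(X_{\alpha_1}^{[n]}\cdots X_{\alpha_k}^{[n]}\bigr)
=G(\alpha_1\cdots\alpha_k).
\]
\end{proposition}

\begin{proof}
Expand the product, and group the terms
$x_{\alpha_1}^{(m_1)}\cdots x_{\alpha_k}^{(m_k)}$ according to the partition
$\pi$ into level sets of $p\mapsto m_p$. Since $\psi$ is a product state, the
moment equals
\[
\sum_{\pi\in\cP(k)}\frac{n(n-1)\cdots(n-|\pi|+1)}{n^{k/2}}
\prod_{V\in\pi}\omega\Bigl(\,\prod_{p\in V}x_{\alpha_p}\Bigr),
\]
where $|\pi|$ is the number of blocks and the inner product of matrices is taken
in increasing order of $p$. If $\pi$ has a singleton block, its term is $0$.
Otherwise $|\pi|\leq k/2$, with equality exactly for pairings. The fraction then
tends to $1$ if $\pi$ is a pairing, and to $0$ if it is not.
\end{proof}

\section{The Wick formula and the CCR-GUE model for $\muw$}

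\begin{proposition}\label{prop:51}
If $M=[a_{i,j}]$ is as in Definition \ref{def:23}, then for all letters
$\alpha_1,\ldots,\alpha_k$,
\[
\varphi(a_{\alpha_1}\cdots a_{\alpha_k})=G(\alpha_1\cdots\alpha_k).
\]
\end{proposition}

\begin{proof}
Denote the left-hand side by $F(\alpha_1\cdots\alpha_k)$. For $\alpha=(i,j)$ and
$\beta=(i',j')$, Definition \ref{def:23} and (\ref{eqn:41a}) give
\[
a_{\alpha}a_{\beta}-a_{\beta}a_{\alpha}
=\delta_{i,j'}\delta_{j,i'}(w_j-w_i)1
=\bigl(c(\alpha,\beta)-c(\beta,\alpha)\bigr)1.
\]
Thus for all words $\bu,\bv$ we have
\begin{equation}\label{eqn:51a}
F(\bu\alpha\beta\bv)-F(\bu\beta\alpha\bv)
=\bigl(c(\alpha,\beta)-c(\beta,\alpha)\bigr)F(\bu\bv).
\end{equation}
The same identity holds for $G$. Indeed, the pairings which join the two
displayed positions contribute $c(\alpha,\beta)G(\bu\bv)$ to the first Wick sum
and $c(\beta,\alpha)G(\bu\bv)$ to the second. The remaining pairings contribute
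equally to both, because interchanging the two adjacent positions permutes these
pairings and preserves the order of the endpoints of every pair.

We now prove $F=G$ by induction on the length $k$, starting from the empty word.
By (\ref{eqn:51a}) and the induction hypothesis, the value of $F-G$ on a word of
length $k$ is unchanged when its letters are permuted. So we may assume that the
word is a concatenation of the following pieces: one word in the diagonal
letters $(i,i)$ and, for each $i<j$, one word $(i,j)^p(j,i)^q$ with $p,q\geq0$.
Both $F$ and $G$ factor over these pieces. For $F$ this is commuting
independence, and for $G$ it holds because $c$ vanishes on letters from
different pieces.

On the diagonal piece, $F=G$ is condition (ii) of Definition \ref{def:23}. On a
piece $(i,j)^p(j,i)^q$, a pairing contributes to $G$ only if it matches the
first $p$ positions bijectively with the last $q$, and each pair then has weight
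$w_j$. So $G$ takes the value $\delta_{p,q}\,p!\,w_j^p$, and by condition (i) so
does $F$.
\end{proof}

\begin{ad-hoc-item}\label{proof:52}
{\bf Proof of Theorem \ref{thm:24}.}
Part $1^o$ was proved in Proposition \ref{prop:33}. By (\ref{eqn:3c}) and
Proposition \ref{prop:42}, the moment of order $k$ of $\mu_n$ converges to
\begin{equation}\label{eqn:52a}
m_k:=\sum_{i_1,\ldots,i_k=1}^d w_{i_1}\,
G\bigl((i_1,i_2)(i_2,i_3)\cdots(i_k,i_1)\bigr).
\end{equation}
In particular the $\mu_n$'s are tight and every power $t^k$ is uniformly
integrable with respect to them. Hence every weak subsequential limit is a
probability measure with moments $m_k$. As $|c(\alpha,\beta)|\leq1$, we have
$|m_k|\leq d^k\,|\cP_2(k)|$, and therefore
\[
1+\sum_{k\geq1}|m_k|\,\frac{r^k}{k!}\leq e^{d^2r^2/2}<\infty\qquad(r>0).
\]
A probability measure is determined by its moments $m_k$ whenever
$\sum_k m_kz^k/k!$ has a positive radius of convergence
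\cite[Theorem 30.1]{Bill1995}. So all subsequential limits coincide, which
proves $2^o$. Finally, the definition of $\varphi_{\uw}$ and Proposition
\ref{prop:51} give
\[
\varphi_{\uw}(M^k)=\sum_{i_1,\ldots,i_k=1}^d w_{i_1}\,
\varphi(a_{i_1,i_2}a_{i_2,i_3}\cdots a_{i_k,i_1})=m_k,
\]
which proves $3^o$. \hfill$\square$
\end{ad-hoc-item}

\begin{remark}\label{rem:53}
$1^o$ The two terms in (\ref{eqn:41a}) are the weights of the blue and the red
pairs of \cite{CKN2022}. Multiplying out the covariances in (\ref{eqn:52a})
recovers the moment formula of \cite[Proposition 7.6]{CKN2022}.

\vspace{3pt}

\noindent
$2^o$ The proof also shows that $(s_n,A_0)$ converges in joint moments to
$(M,W)$, with $W$ viewed as a scalar matrix in $M_d(\cA)$. Indeed, inserting
powers of $A_0$ into $\tr(s_n^k)$, and the same powers of $W$ into
$\varphi_{\uw}(M^k)$, multiplies the terms indexed by $(i_1,\ldots,i_k)$ in the
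two expansions by the same monomial in $w_{i_1},\ldots,w_{i_k}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bi1995}
P. Biane, Permutation model for semi-circular systems and quantum random walks,
{\em Pacific J. Math.} 171 (1995), 373--387.

\bibitem{Bill1995}
P. Billingsley, {\em Probability and Measure}, 3rd edition, Wiley, 1995.

\bibitem{BoSp1996}
M. Bo\.zejko, R. Speicher, Interpolations between bosonic and fermionic
relations given by generalized Brownian motions,
{\em Math. Z.} 222 (1996), 135--159.

\bibitem{Ca2023}
J. Campbell, {\em Finitary approximations of free probability, involving
combinatorial representation theory}, PhD thesis, University of Waterloo, 2023.

\bibitem{CKN2022}
J. Campbell, C. K\"ostler, A. Nica, A central limit theorem for star-generators
of $S_{\infty}$, which relates to traceless CCR-GUE matrices,
{\em Internat. J. Math.} 33 (2022); arXiv:2203.01763.

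\bibitem{GiWa1978}
N. Giri, W. von Waldenfels, An algebraic version of the central limit theorem,
{\em Z. Wahrsch. Verw. Gebiete} 42 (1978), 129--134.

\bibitem{GoKo2010}
R. Gohm, C. K\"ostler, Noncommutative independence from characters of the
infinite symmetric group $\mathbb{S}_{\infty}$, arXiv:1005.5726.

\bibitem{KaGu2009}
J. Kahn, M. Gu\c{t}\u{a}, Local asymptotic normality for finite dimensional
quantum systems, {\em Comm. Math. Phys.} 289 (2009), 597--652; arXiv:0804.3876.

\bibitem{KoNi2021}
C. K\"ostler, A. Nica, A central limit theorem for star-generators of
$S_{\infty}$, which relates to the law of a GUE matrix,
{\em J. Theoret. Probab.} 34 (2021), 1248--1278; arXiv:1807.05633.

\bibitem{Ku2002}
G. Kuperberg, Random words, quantum statistics, central limits, random matrices,
{\em Methods Appl. Anal.} 9 (2002), 99--118; arXiv:math/9909104.

\bibitem{VeKe1981}
A. M. Vershik, S. V. Kerov, Characters and factor representations of the
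infinite symmetric group, {\em Soviet Math. Dokl.} 23 (1981), 389--392.

\bibitem{Wa1981}
A. J. Wassermann, {\em Automorphic actions of compact groups on operator
algebras}, PhD thesis, University of Pennsylvania, 1981.

\end{thebibliography}

\end{document}
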